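\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{sub}[thm]{}
\newcommand{\head}[1]{\textbf{#1.}\ }
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sq}{\square}
\newcommand{\ve}{\varepsilon}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\cSet}{\mathsf{cSet}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Su}{\mathsf{S}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Tw}{\operatorname{Tw}}
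\newcommand{\Tc}{\operatorname{Tw}_{\square}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title{Cubical cochains and $k$-invariants of $(\infty,n)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 55S45; Secondary: 18N65, 18N60, 18G90}
\keywords{Andr\'e-Quillen cohomology, $(\infty,n)$-category, cubical set, $k$-invariant}

\begin{abstract}
For every $0\le n\le\infty$, we identify the coefficient systems for the Andr\'e-Quillen cohomology of an $(\infty,n)$-category with the diagrams of spectra on a localization of its category of cubes. The cotangent complex becomes a constant diagram, and cohomology with local coefficients is computed by normalized cubical cochains. For finite $n$ we represent the $k$-invariants by cocycles, whose value on a cube is the class of a sphere determined by its boundary.
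\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The $k$-invariants of a space lie in cohomology with local coefficients. These groups are accessible for two reasons: a local system is a diagram on a category attached to the space, and its cohomology can be calculated from cochains on cells.

An $(\infty,n)$-category $\C$ also has a Postnikov tower, obtained by truncating its spaces of $n$-cells. Its $k$-invariants were constructed by Dwyer, Kan, and Smith for $n=1$ (see \cite{DKS}), and by Harpaz, Nuiten, and Prasma for all finite $n$ (see \cite{HNP3}). They lie in Andr\'e-Quillen cohomology, whose coefficients are the objects of an abstractly defined stable $\infty$-category, the \emph{tangent category} $\T_\C$.

Harpaz, Nuiten, and Prasma described $\T_\C$ as a category of diagrams for $n=1$ in \cite{HNP1}, and for $n=2$ in \cite{HNP2}. For $n=1$, Blanc and Meadows proposed in \cite{BM} a cochain complex assembled from the cubes of $\C$, and Blanc and Paoli gave a cosimplicial model based on track categories in \cite{BP}.

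We show here that cubes supply both the diagrams and the cochains, for every $n$. Represent $\C$ by a fibrant marked cubical set $X$, as in \cite{CKM,DKM}. Let $\Tc(X)$ be obtained from the category of cubes of $X$ by inverting the degeneracies, the connections, and the missing face of each comical open box filler (Definition \ref{dtw}).

\begin{thma}
For any $0\le n\le\infty$ and any $(\infty,n)$-category $\C$, there is an equivalence
$$\Theta:\T_\C\xrightarrow{\ \simeq\ }\Fun(\Tc(X),\Sp),$$
compatible with pullback. It takes the cotangent complex of $\C$ to the constant diagram on the sphere spectrum.
\end{thma}
\noindent This is Theorem \ref{ttangent} below.

A \emph{local system} on $\C$ is a functor $A:\Tc(X)\to\Ab$. For finite $n$, these correspond to the objects of $\T_\C$ whose fibers over the $n$-cells are Eilenberg-Mac~Lane spectra, and $A(x)$ is the group attached to an $n$-cell determined by the cube $x$ (Corollary \ref{cfiber}).

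\begin{thmb}
Let $n$ be finite, $A$ a local system on an $(\infty,n)$-category $\C$, and $Y$ any marked cubical set presenting $\C$. Then $H^j_Q(\C;A)$ is the $(n+j)$-th cohomology group of the complex
$$C^k(Y;A)=\prod_{y}A(y),\qquad
(\delta c)(y)=\sum_{i,\ve}(-1)^{i+\ve}A(\partial_{i,\ve})\,c(y\partial_{i,\ve}),$$
where the product is over the non-degenerate $k$-cubes of $Y$, and $c$ is taken to be zero on degenerate cubes.
\end{thmb}
\noindent This is part of Theorem \ref{tcochain} below, which also covers $n=\infty$, relative cohomology, and arbitrary coefficients in $\T_\C$.

Write $P_a\C$ for the $a$-th Postnikov section. A lift to $P_a\C$ of the boundary of an $(n+a+1)$-cube of $P_{a-1}\C$ determines an $a$-sphere in a space of $n$-cells. We call its homotopy class the \emph{facet class}, following the terminology of \cite{BM} for $n=1$.

\begin{thmc}
For finite $n$ and $a\ge2$, the facet classes form a cocycle representing the $k$-invariant of $P_a\C\to P_{a-1}\C$. The same construction gives the complete obstruction to any relative lifting problem for this map.
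\end{thmc}
\noindent This is Theorem \ref{tkinv} below.

To our knowledge, no description of $\T_\C$ as in Theorem A has appeared for $n\ge3$, and Theorems B and C are new for $n\ge2$. For $n=1$ they extend Theorems B and C of \cite{BM} to arbitrary coefficients and arbitrary lifting problems. They also make a necessary correction: Theorems A and B of \cite{BM}, as stated there, fail for the category $[1]$, because degenerate faces of non-degenerate cubes are not collapsed (Remark \ref{rcounter}). Our proofs do not use those theorems.

The proof of Theorem A differs from those in \cite{HNP1,HNP2}, and involves no induction on $n$. A cohomology theory cannot detect markings, so it is a contravariant diagram on the cubes of $X$. A form of Verdier duality turns this into a covariant diagram, and under this duality each open box filling condition says that a single arrow is invertible.

The duality for cell complexes is well known (see \cite{Cu}, and \cite{Ao} for spectra); we need a version allowing degeneracies and connections. The folding of cubes in Section \ref{sfold} is adapted from \cite{ABS}. Related cell attachment results, in other models, appear in \cite{Ca,GH}. The relation between normalized cubical complexes and derived functors over the category of cubes, without connections, is studied in \cite{Hu}.

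\begin{notn}
We fix $0\le n\le\infty$ and write $\Cat_n$ for the $\infty$-category of $(\infty,n)$-categories. The $\infty$-category of spectra is $\Sp$, the sphere spectrum is $\mathbb S$, and the $j$-sphere is $\bS^j$, with $\bS^{-1}=\emptyset$. For a contravariant functor $F$ with values in $\Sp$ and a map $Y'\to Y$, we write $F(Y,Y')$ for the fiber of $F(Y)\to F(Y')$.
\end{notn}

\begin{sub}\head{Organization}
Section \ref{sback} collects the background. Section \ref{sdual} establishes the duality, from which Section \ref{stan} deduces Theorem A. Section \ref{sfold} relates cubes to globular cells. The cochain complex is obtained in Section \ref{scoch}, and the cocycles for the $k$-invariants in Section \ref{skinv}.
\end{sub}

\section{Comical sets and Andr\'e-Quillen cohomology}\label{sback}

We begin with the model of $(\infty,n)$-categories that we shall use, and the definition of their cohomology.

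\begin{sub}\head{Cubical sets}
The category $\sq$ has as objects the posets $[1]^k$. Its maps are generated by the faces $\partial_{i,\ve}$ (insert $\ve\in\{0,1\}$ in position $i$), the degeneracies $\sigma_i$ (omit a coordinate), and the connections $\gamma_{i,0}$ and $\gamma_{i,1}$ (take the maximum, respectively minimum, of two adjacent coordinates). We call a composite of degeneracies and connections a \emph{collapse}. Every map is uniquely a collapse followed by a composite of faces.

Presheaves on $\sq$ form the category $\cSet$. A cube is \emph{degenerate} if it factors through a non-identity collapse. The skeleton $\sk_kY$ is obtained from $\sk_{k-1}Y$ by attaching the non-degenerate $k$-cubes along $\partial\sq^k\subset\sq^k$. See \cite[\S1]{CKM} for these facts.

We write the faces of $\sq^k$ as words $w_1\cdots w_k$ in the letters $0,\ast,1$, where $\ast$ denotes a free coordinate. Under inclusion they form the poset $P^k$, with $P=(0\to\ast\leftarrow1)$. The \emph{open box} $\sqcap^k_{i,\ve}\subset\sq^k$ is the union of the codimension one faces other than $\partial_{i,\ve}$.
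\end{sub}

\begin{sub}\head{Markings}
A \emph{marking} of a cubical set is a set of cubes of positive dimension containing the degenerate ones. Marked cubical sets form a category $\cSet^+$. A map is \emph{entire} if it is an isomorphism of underlying cubical sets. Unless we say otherwise, $\sq^k$ has only its degenerate cubes marked, while $\widetilde\sq^1$ is the marked edge. The \emph{Gray product} $\otimes$ extends $\sq^j\otimes\sq^k=\sq^{j+k}$ by colimits, with $x\otimes y$ marked when $x$ or $y$ is.

The \emph{comical cube} $\sq^k_{i,\ve}$ of \cite[\S2]{DKM} is $\sq^k$, with a face $w$ marked precisely when:
\begin{enumerate}
\item[(i)] $w_i=\ast$; and
\item[(ii)] on each side of position $i$, the nearest letter different from $1-\ve$, if there is one, is $\ast$.
\end{enumerate}
We give $\sqcap^k_{i,\ve}$ the induced marking. A cube $\sq^k\to X$ is \emph{$(i,\ve)$-comical} if it factors through $\sq^k_{i,\ve}$.
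\end{sub}

\begin{thm}[\cite{DKM}, \cite{Lo}]\label{tmodel}
There is a combinatorial model structure on $\cSet^+$, that of $n$-trivial saturated comical sets, with the following properties.
\begin{enumerate}
\item[(a)] The cofibrations are the monomorphisms, and the model structure is monoidal for $\otimes$.
\item[(b)] There is a set $J$ of trivial cofibrations, consisting of all the inclusions $\sqcap^k_{i,\ve}\to\sq^k_{i,\ve}$ and certain entire maps, such that a map with fibrant target is a fibration if and only if it has the right lifting property with respect to $J$.
\item[(c)] Triangulation is a Quillen equivalence to $n$-trivial saturated complicial sets, and these present $\Cat_n$.
\end{enumerate}
\end{thm}

The last assertion is Loubaton's. For $n=\infty$ there is no triviality condition, and we take this model structure as the definition of $\Cat_\infty$. Taking $k=1$ in (b) shows that $\widetilde\sq^1\to\sq^0$ is a weak equivalence. Hence $Y\otimes\widetilde\sq^1$ is a cylinder for $Y$.

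\begin{sub}\head{Globes}\label{sglobe}
The \emph{suspension} $\Su Y$ is obtained from $Y\otimes\sq^1$ by collapsing each end to a point. By Theorem \ref{tmodel}(a), $\Su$ is a left Quillen functor to objects under $\partial\sq^1$. Set $D_k=\Su^k\sq^0$ and $\partial D_k=\Su^k\emptyset$. Then $D_k$ is obtained from $\partial D_k$ by attaching a single $k$-cube.

Triangulation respects Gray products (see \cite{CKM,DKM}), so these objects correspond to the globes of \cite[Chapter 2]{Lo}. That is, they represent the free $k$-cell and its boundary.

Suppose $n<\infty$. For a space $K$, write $\Su^nK$ for the $(\infty,n)$-category obtained from $\partial D_n$ by adding $K$ as the space of $n$-cells between its two top cells. (For $n=0$ this is $K$.) As a functor to $(\Cat_n)_{\partial D_n/}$, this preserves colimits. In $\Cat_n$ we have $D_k\simeq D_n$ for $k\ge n$, and $\partial D_{k+1}$ is the union of two copies of $D_k$ along $\partial D_k$. Therefore
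\begin{equation}\label{eglobe}
(D_k,\partial D_k)\simeq(\Su^n(\ast),\Su^n(\bS^{k-n-1}))\qquad\text{for }k\ge n.
\end{equation}
\end{sub}

\begin{sub}\head{Cohomology}\label{scoh}
The \emph{tangent category} of $\C\in\Cat_n$ is the stabilization $\T_\C=\Sp((\Cat_n)_{/\C})$, and the \emph{cotangent complex} is $L_\C=\Sigma^\infty_+(\mathrm{id}_\C)$. For $M\in\T_\C$ and $\mathcal B\to\C$, let $R_M(\mathcal B)$ be the spectrum of maps $\Sigma^\infty_+\mathcal B\to M$. The \emph{Andr\'e-Quillen cohomology groups} are
$$H^j_Q(\mathcal B;M)=\pi_{-j}R_M(\mathcal B),\qquad
H^j_Q(\mathcal B,\mathcal B';M)=\pi_{-j}R_M(\mathcal B,\mathcal B').$$
By \cite[Proposition 4.8.1.17 and Example 4.8.1.23]{HA}, the assignment $M\mapsto R_M$ identifies $\T_\C$ with the $\infty$-category of limit-preserving functors $((\Cat_n)_{/\C})\op\to\Sp$. Pullback along $f:\C'\to\C$ corresponds to regarding objects over $\C'$ as objects over $\C$.
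\end{sub}

\section{Duality for diagrams of cubes}\label{sdual}

This section concerns unmarked cubical sets. We show that covariant and contravariant diagrams on their cubes carry the same information, provided they invert collapses.

\begin{defn}
The category $\sq_{/Y}$ has the cubes of $Y$ as objects, with an arrow $\varphi:y\varphi\to y$ for each cubical operator $\varphi$. A functor on $\sq_{/Y}$ or on its opposite is \emph{normal} if it inverts the arrows for which $\varphi$ is a collapse. We write $\Fun_c$ for the full subcategories of normal functors.

For $A:\sq_{/X}\to\Sp$ and $Y\to X$, set
$$\Gamma(Y;A)=\lim_{\sq_{/Y}}A.$$
A contravariant functor on $\cSet_{/X}$ is \emph{cellular} if it takes the following colimits to limits: coproducts, pushouts along monomorphisms, and unions of continuous well-ordered chains of monomorphisms.
\end{defn}

\begin{lemma}\label{lcell}
Let $X$ be a cubical set.
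\begin{enumerate}
\item[(a)] A map of cellular functors which is an equivalence on all cubes $\sq^k\to X$ is an equivalence.
\item[(b)] The functors taking $Y$ to $\Fun_c(\sq_{/Y},\Sp)$, to $\Fun_c((\sq_{/Y})\op,\Sp)$, and to $\Gamma(Y;A)$ are cellular.
\item[(c)] Restriction to cubes identifies the cellular functors $(\cSet_{/X})\op\to\Sp$ with $\Fun((\sq_{/X})\op,\Sp)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by induction on skeleta.

The $m$-simplices of the nerve of $\sq_{/Y}$ form the set $\coprod Y_{k_0}$, indexed by the chains $[1]^{k_m}\to\dots\to[1]^{k_0}$ in $\sq$. This nerve therefore preserves colimits and monomorphisms in $Y$. So it takes the three kinds of colimits above to homotopy colimits in the Joyal model structure, and $Y\mapsto\Fun(\sq_{/Y},\Sp)$ is cellular. Every arrow in such a colimit comes from one of the pieces, so normality can be checked on the pieces. Moreover, $\Gamma(Y;A)$ is the spectrum of maps from the constant diagram $\mathbb S$ to $A$, and mapping spectra in a limit of stable $\infty$-categories are limits of mapping spectra. The same arguments apply to $(\sq_{/Y})\op$. This proves (b).

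They also show that the right Kan extension $Y\mapsto\lim_{(\sq_{/Y})\op}G$ of any $G:(\sq_{/X})\op\to\Sp$ is cellular. By (a), every cellular functor is the right Kan extension of its restriction to cubes. This proves (c).
\end{proof}

\begin{lemma}\label{lface}
Let $Z\subseteq\sq^k$ be a subcomplex, with poset of faces $P_Z$. Normal functors on $\sq_{/Z}$, of either variance, are equivalent to functors on $P_Z$, and have the same limits.

If $A$ is normal on $\sq_{/X}$ and $x$ is a $k$-cube of $X$, there are natural equivalences
\begin{align}
\Gamma(\sq^k,\partial\sq^k;A)&\simeq\Sigma^{-k}A(x),\label{etop}\\
\Gamma(\sq^k,\sqcap^k_{i,\ve};A)&\simeq\Sigma^{1-k}\fib\big(A(x\partial_{i,\ve})\to A(x)\big).\label{ebox}
\end{align}
\end{lemma}

\begin{proof}
The image functor $\im:\sq_{/Z}\to P_Z$ is left adjoint to the inclusion. It takes collapses to identities, and the unit consists of collapses. It is therefore the localization at the collapses. A localization is both initial and final, so the first statement follows.

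Since $P_Z$ is closed downwards in $P^k$, right Kan extension from $P_Z$ is extension by zero. Thus $\Gamma(\sq^k,Z;A)$ is the limit over $P^k$ of the diagram obtained from $A$ by replacing its values on $P_Z$ by $0$. We compute this limit one variable at a time, using the fact that the limit of $0\to E\leftarrow0$ is $\Sigma^{-1}E$.

For $Z=\partial\sq^k$ only the value $A(x)$ remains, which gives \eqref{etop}. For the open box only the arrow $A(x\partial_{i,\ve})\to A(x)$ remains. Each variable other than the $i$-th desuspends this arrow, and the $i$-th takes its fiber. This gives \eqref{ebox}.
\end{proof}

\begin{prop}\label{pdual}
For any cubical set $X$, the assignment $A\mapsto\Gamma(-;A)$ is an equivalence from $\Fun_c(\sq_{/X},\Sp)$ to the $\infty$-category of cellular functors $(\cSet_{/X})\op\to\Sp$ whose restriction to cubes is normal.
\end{prop}

\begin{proof}
Let $\Phi A$ be the restriction of $\Gamma(-;A)$ to cubes. By Lemma \ref{lcell}(b) and (c), we must show that $\Phi$ is an equivalence
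$$\Fun_c(\sq_{/X},\Sp)\longrightarrow\Fun_c((\sq_{/X})\op,\Sp).$$

First we check that $\Phi A$ is normal. Let $s:\sq^k\to\sq^{k-1}$ be a degeneracy or a connection over $X$. By Lemma \ref{lface}, $\Phi A(s)$ is the map on limits induced by $s_*:P^k\to P^{k-1}$, which takes a face to its image. For a face $w$, the poset $\{v: s_*v\le w\}$ consists of the faces of the subcomplex $s^{-1}(w)$. This subcomplex is a cube, or else the product of a cube with two adjacent edges of a square. It is thus contractible, so $s_*$ is initial by \cite[Theorem 4.1.3.1]{HTT}, and $\Phi A(s)$ is an equivalence.

Next, $\Phi A$ is obtained by taking limits along the fibers of the cartesian fibration over $(\sq_{/X})\op$ whose fiber at a $k$-cube is $\sq_{/\sq^k}$. This fibration is compatible with pullback along any map $X'\to X$. Hence $\Phi$ is natural in $X$, and by Lemma \ref{lcell}(a) and (b) we may assume that $X=\sq^k$.

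By Lemma \ref{lface}, $\Phi$ is then the functor
$$\Fun(P^k,\Sp)\to\Fun((P^k)\op,\Sp),\qquad \Phi A(w)=\lim_{v\le w}A(v).$$
It is the composite of $k$ functors, one for each variable, of the form $\Fun(P,\mathcal E)\to\Fun(P\op,\mathcal E)$ with $\mathcal E$ stable. Each of these takes a cospan $A_0\to A_\ast\leftarrow A_1$ to the span
$$A_0\longleftarrow A_0\times_{A_\ast}A_1\longrightarrow A_1.$$
This is an equivalence, since pullback and pushout squares in $\mathcal E$ coincide.
\end{proof}

\section{The tangent category of an $(\infty,n)$-category}\label{stan}

Throughout this section, $X$ is a fibrant marked cubical set presenting $\C\in\Cat_n$. We write $U$ for the functor which forgets markings, and omit it from the notation $\sq_{/X}$ and $\Gamma(Y;A)$.

\begin{defn}\label{dtw}
The $\infty$-category $\Tc(X)$ is the localization of $\sq_{/X}$ at the collapses and at the arrows $\partial_{i,\ve}:x\partial_{i,\ve}\to x$ for which $x$ is $(i,\ve)$-comical.
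\end{defn}

\begin{lemma}
A weak equivalence $X\to X'$ of fibrant objects induces an equivalence $\Tc(X)\to\Tc(X')$.
\end{lemma}

\begin{proof}
It suffices to show that the two ends $f_0,f_1$ of a homotopy $h:X\otimes\widetilde\sq^1\to X'$ induce equivalent functors. For a $k$-cube $x$, every face of $h(x\otimes\sq^1)$ ending in $\ast$ is marked. This cube is therefore $(k+1,\ve)$-comical for both values of $\ve$. So the natural arrows $f_0x\to h(x\otimes\sq^1)\leftarrow f_1x$ are invertible in $\Tc(X')$.
\end{proof}

\begin{lemma}\label{lmark}
The $\infty$-category $\T_\C$ is equivalent to that of the cellular functors $F:(\cSet_{/UX})\op\to\Sp$ for which $FU$ inverts the weak equivalences of $\cSet^+_{/X}$. Here $M$ corresponds to $F$ when $R_M\simeq FU$.
\end{lemma}

\begin{proof}
Since $X$ is fibrant, $(\Cat_n)_{/\C}$ is the localization of $\cSet^+_{/X}$ at its weak equivalences (see \cite[\S7.6]{Ci}). All objects are cofibrant, so the three kinds of colimits in the definition of a cellular functor are homotopy colimits. Conversely, every coproduct in the localization is represented by a coproduct, and every pushout by a pushout of cofibrations. By \S\ref{scoh}, $\T_\C$ thus consists of the functors $R:(\cSet^+_{/X})\op\to\Sp$ which invert weak equivalences and take these three kinds of colimits to limits.

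Let $Y\to Y'$ be an entire map over $X$. It is a cofibration, and $Y'\amalg_YY'=Y'$. Applying $R$ gives a pullback square, which shows that the fiber of $R(Y')\to R(Y)$ is that of the identity of $R(Y')$. Hence $R$ inverts entire maps.

The minimal marking functor is a fully faithful left adjoint of $U$, with entire counit. So $U$ is the localization at the entire maps, and $R\simeq FU$ for an essentially unique $F$. Both adjoints preserve colimits and monomorphisms, so the colimit conditions on $R$ hold precisely when $F$ is cellular.
\end{proof}

\begin{lemma}\label{linvert}
Let $F:(\cSet_{/UX})\op\to\Sp$ be cellular. Then $FU$ inverts weak equivalences if and only if:
\begin{enumerate}
\item[(i)] the restriction of $F$ to cubes is normal; and
\item[(ii)] $F(\sq^k,\sqcap^k_{i,\ve})\simeq0$ for every $(i,\ve)$-comical cube $\sq^k\to X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $FU$ inverts weak equivalences. Then (ii) follows from Theorem \ref{tmodel}(b). For (i), it suffices to show that each degeneracy or connection $\sq^k\to\sq^{k-1}$ becomes a weak equivalence after marking some faces of its source. Tensoring with cubes preserves weak equivalences, so we need only treat $\sq^1\to\sq^0$ and the two connections $\sq^2\to\sq^1$. In the first case we use $\widetilde\sq^1$.

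For $\max:\sq^2\to\sq^1$, let $Q$ be the square with the faces ${\ast}{\ast}$, $1{\ast}$, and ${\ast}1$ marked. These faces have degenerate images, so $\max$ defines a map $Q\to\sq^1$, with section the edge ${\ast}0$. We obtain $Q$ from this edge by attaching the marked edge $1{\ast}$ at its initial vertex, then the marked edge ${\ast}1$ at its final vertex, and then filling $\sqcap^2_{1,0}\to\sq^2_{1,0}$. Each step is a trivial cofibration, so $Q\to\sq^1$ is a weak equivalence. For $\min$, exchange $0$ and $1$.

Conversely, assume (i) and (ii), and let $\mathcal W$ be the class of maps over $X$ inverted by $FU$. It contains every map of $J$ lying over $X$: the entire ones trivially, and the others by (ii). Since $F$ is cellular, $\mathcal W$ contains all relative $J$-cell complexes over $X$.

The map $F(Y)\to F(Y\otimes\sq^1)$ induced by the projection is a map of cellular functors of $Y$. It is an equivalence on cubes by (i), and hence always. So $\mathcal W$ contains the projections $Y\otimes\widetilde\sq^1\to Y$, and therefore all homotopy equivalences over $X$.

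Now let $f:Y\to Z$ be a weak equivalence over $X$. The small object argument gives relative $J$-cell complexes $Y\to Y'$ and $Z\to Z'$ over $X$, and a compatible map $f':Y'\to Z'$, such that $Y'\to X$ and $Z'\to X$ have the right lifting property with respect to $J$. These two maps are fibrations, as $X$ is fibrant. Thus $f'$ is a weak equivalence of fibrant and cofibrant objects of $\cSet^+_{/X}$, and so a homotopy equivalence over $X$. Hence $f'$ lies in $\mathcal W$, and so does $f$.
\end{proof}

\begin{thm}\label{ttangent}
There is an equivalence $\Theta:\T_\C\to\Fun(\Tc(X),\Sp)$, together with an equivalence
$$R_M(Y)\simeq\Gamma(Y;\Theta M)$$
natural in $M\in\T_\C$ and $Y\in\cSet^+_{/X}$. Moreover:
\begin{enumerate}
\item[(a)] $\Theta M(x)\simeq\Sigma^kR_M(\sq^k,\partial\sq^k)$ for each $k$-cube $x$ of $X$.
\item[(b)] $\Theta L_\C$ is the constant diagram $\mathbb S$.
\item[(c)] For a map $f:X'\to X$ of fibrant objects, the pullback $f^*$ and its left adjoint $f_!$ correspond to restriction and left Kan extension along $\Tc(f)$.
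\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas \ref{lmark} and \ref{linvert}, $\T_\C$ consists of the cellular functors satisfying (i) and (ii). By Proposition \ref{pdual}, those satisfying (i) are the functors $\Gamma(-;A)$ with $A$ normal. By \eqref{ebox}, condition (ii) then says that $A$ inverts $x\partial_{i,\ve}\to x$ whenever $x$ is $(i,\ve)$-comical. This gives $\Theta$, and (a) is \eqref{etop}.

The object $L_\C$ corepresents $M\mapsto R_M(X)\simeq\lim_{\sq_{/X}}\Theta M$. The constant diagram $\mathbb S$ corepresents the same functor, which proves (b).

For $Y$ over $X'$ we have $R_{f^*M}(Y)\simeq R_M(Y)\simeq\Gamma(Y;\Theta M\circ\Tc(f))$. By Proposition \ref{pdual}, this identifies $f^*$ with restriction. Passing to left adjoints completes (c).
\end{proof}

The formula for left Kan extension now gives the following, which for $n\le2$ corresponds to criteria in \cite{HNP1,HNP2}.

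\begin{cor}
Let $f:X'\to X$ be a map of fibrant objects. The relative cotangent complex of $f$, that is, the cofiber of $f_!L_{X'}\to L_X$, has as its value at $x$ the cofiber of
$$\Sigma^\infty_+\big|\Tc(X')\times_{\Tc(X)}\Tc(X)_{/x}\big|\longrightarrow\mathbb S.$$
In particular, $f$ induces an isomorphism on Andr\'e-Quillen cohomology with all coefficients if and only if each of these classifying spaces has the integral homology of a point.\qed
\end{cor}

\section{The principal cell of a cube}\label{sfold}

To express the values of $\Theta M$ in globular terms, we show that a cube differs from its boundary by a single cell.

\begin{prop}\label{pfold}
For each $k\ge0$ there is a pushout square in $\Cat_n$
$$\begin{array}{ccc}
\partial D_k&\longrightarrow&\partial\sq^k\\
\downarrow&&\downarrow\\
D_k&\longrightarrow&\sq^k.
\end{array}$$
\end{prop}

\begin{proof}
The case $k=0$ is trivial. Since $\Su$ preserves homotopy pushouts, it suffices by induction to show that $\partial\sq^{m+1}\to\sq^{m+1}$ is a cobase change in $\Cat_n$ of $\Su\partial\sq^m\to\Su\sq^m$.

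Use coordinates $(a,t)$ on $\sq^{m+1}$, with $a=(a_1,\dots,a_m)$. For $0\le j,l\le m$, form a quotient $Q_{j,l}$ of $\sq^{m+1}$ by projecting the face $t=0$ onto its first $j$ coordinates, and the face $t=1$ onto its first $l$ coordinates. Let $\iota_{j,l}:\partial Q_{j,l}\to Q_{j,l}$ be the inclusion of the image of $\partial\sq^{m+1}$. The two maps we wish to compare are $\iota_{m,m}$ and $\iota_{0,0}$.

We show that $\iota_{j,l}$ is a cobase change of $\iota_{j-1,l}$ for $j\ge1$. Exchanging $0$ with $1$ and $\min$ with $\max$ throughout shows that it is also a cobase change of $\iota_{j,l-1}$ for $l\ge1$. Together these prove the proposition.

Choose a trivial cofibration $\partial Q_{j,l}\to Y$ with $Y$ fibrant, and let $b:\partial\sq^{m+1}\to Y$ be the resulting map. Then $\iota_{j,l}$ is equivalent to $Y\to Y\cup_b\sq^{m+1}$, and there are cubes $y$ and $z$ of $Y$ with
$$b(a,0)=y(a_1,\dots,a_j),\qquad b(a,1)=z(a_1,\dots,a_l).$$

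Use coordinates $(a,t,s)$ on $\sq^{m+2}$, and let $V$ be the union of its codimension one faces other than $s=0$ and $s=1$. We define $v:V\to Y$, beginning with
\begin{align*}
v(a,0,s)&=y(a_1,\dots,a_{j-1},\min(a_j,s)),\\
v(a,1,s)&=z(a_1,\dots,a_l),\\
v(a,t,1)&=b(a,t)\qquad\text{for }a\in\partial\sq^m.
\end{align*}
These formulas agree on overlaps. They restrict to a marked map $\partial\sq^m\otimes\sqcap^2_{2,0}\to Y$, since the only marked edge of $\sqcap^2_{2,0}$ is $t=1$, and there $v$ is independent of $s$. As $Y$ is fibrant, this map extends over $\partial\sq^m\otimes\sq^2_{2,0}$. This completes the definition of $v$.

On the boundary of the face $s=1$, the map $v$ is $b$. Let $b'$ be its restriction to the boundary of the face $s=0$. Then $b'(a,0)=y(a_1,\dots,a_{j-1},0)$ and $b'(a,1)=b(a,1)$, so $b'$ factors through $\partial Q_{j-1,l}$.

Let $W$ be $Y\cup_V\sq^{m+2}$, with the new $(m+2)$-cube marked. We claim that this cube is both $(m+2,0)$-comical and $(m+2,1)$-comical. A proper face which is required to be marked has $s$ free, and there are three cases.
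\begin{enumerate}
\item If $t$ is free, the face is marked because the top face of $\sq^2_{2,0}$ is marked.
\item If $t=1$, its image is degenerate.
\item The case $t=0$ arises only for $\ve=1$. The last non-zero letter among the first $m$, if there is one, is then $\ast$. If it lies in a position greater than $j$, then $v$ is independent of that coordinate. If it lies in position $j$, then $v$ factors through a connection on this face. Otherwise $a_j=0$, and $v$ is independent of $s$. In each case the image is degenerate.
\end{enumerate}

This proves the claim. The inclusions
$$Y\cup_b\sq^{m+1}\longrightarrow W\longleftarrow Y\cup_{b'}\sq^{m+1}$$
are therefore pushouts of comical open box inclusions, and hence weak equivalences under $Y$. So $\iota_{j,l}$ is equivalent to $Y\to Y\cup_{b'}\sq^{m+1}$, which is a cobase change of $\iota_{j-1,l}$.
\end{proof}

\begin{defn}
Fix squares as in Proposition \ref{pfold}. The \emph{principal cell} of a $k$-cube $x$ of $X$ is the composite $D_k\to\sq^k\to\C$. For $n<\infty$, let $\langle x\rangle$ be the $n$-cell obtained from it by taking iterated identities if $k<n$, and iterated sources if $k>n$.

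The \emph{fiber} of $M\in\T_\C$ at an $n$-cell $e:D_n\to\C$ is $M_e=R_M(D_n,\partial D_n)$. Its infinite loop spaces are the fibers over $e$ of the maps that $\Omega^\infty\Sigma^iM\to\C$ induce on spaces of $n$-cells, with source and target taken in the zero section.
\end{defn}

\begin{cor}\label{cfiber}
Let $n<\infty$. For each cube $x$ there is an equivalence $\Theta M(x)\simeq\Sigma^nM_{\langle x\rangle}$, natural in $M$.

Consequently, the objects $M\in\T_\C$ whose fibers all have homotopy concentrated in degree $0$ correspond to the local systems $A:\Tc(X)\to\Ab$. The correspondence is given by $\Theta M\simeq\Sigma^nHA$, and $A(x)\cong\pi_0M_{\langle x\rangle}$.
\end{cor}

\begin{proof}
By Theorem \ref{ttangent}(a) and Proposition \ref{pfold}, we have $\Theta M(x)\simeq\Sigma^kR_M(D_k,\partial D_k)$, computed at the principal cell of $x$. Put $e=\langle x\rangle$.

Suppose $k\ge n$. The functor $K\mapsto R_M(\Su^nK,\partial D_n)$, defined using $\Su^nK\to D_n\xrightarrow{e}\C$, takes colimits of spaces to limits. It is therefore $K\mapsto M_e^K$. By \eqref{eglobe},
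\begin{equation}\label{esphere}
R_M(D_k,\partial D_k)\simeq\fib\big(M_e\to M_e^{\bS^{k-n-1}}\big)\simeq\Sigma^{n-k}M_e,
\end{equation}
as required.

Any $k$-cell is represented by a map $D_k\to X$, since $X$ is fibrant. Let $x'$ be its composite with the quotient map $\sq^k\to D_k$. Excision gives $\Theta M(x')\simeq\Sigma^kR_M(D_k,\partial D_k)$. The map $\Su^k\sq^1\to\Su^k\sq^0$ classifies the identity of a $k$-cell, and is covered by $\sigma_1$. Since $\Theta M(x'\sigma_1)\simeq\Theta M(x')$, the spectrum $\Sigma^kR_M(D_k,\partial D_k)$ is unchanged when we replace a cell by its identity. This settles the case $k<n$.

It also shows that $\Sigma^nM_e$ is a value of $\Theta M$ for every $n$-cell $e$. The last statement follows, because diagrams of spectra with homotopy in a single degree are equivalent to diagrams of abelian groups.
\end{proof}

We write $H^*_Q(-;A)$ for cohomology with coefficients in the object corresponding to $A$.

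\section{The cubical cochain complex}\label{scoch}

We now filter by skeleta to obtain the cochain complex, and then specialize to simplicial categories.

\begin{defn}
Let $A$ be a local system on $X$, and let $Y'\subseteq Y$ be marked cubical sets over $X$. Set
$$C^k(Y,Y';A)=\prod_yA(y),$$
with $y$ ranging over the non-degenerate $k$-cubes of $Y$ which are not in $Y'$. Extend cochains by zero to all other cubes. For such a $k$-cube $y$ and a $(k-1)$-cochain $c$, put
$$(\delta c)(y)=\sum_{i=1}^k\sum_{\ve=0,1}(-1)^{i+\ve}A(\partial_{i,\ve})\,c(y\partial_{i,\ve}).$$
\end{defn}

\begin{thm}\label{tcochain}
Let $0\le n\le\infty$ and $M\in\T_\C$. There is a natural, conditionally convergent spectral sequence
$$E_1^{s,t}=C^s(Y,Y';\pi_t\Theta M)\ \Longrightarrow\ H_Q^{s-t}(Y,Y';M),$$
with $d_1=\delta$. If $\Theta M\simeq\Sigma^rHA$ for a local system $A$, there are natural isomorphisms
$$H^j_Q(Y,Y';M)\cong H^{j+r}\big(C^*(Y,Y';A)\big).$$
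\end{thm}

Theorem B is the case where $r=n$, $Y'=\emptyset$, and $Y\to X$ is a weak equivalence. Note that $Y$ need not be fibrant, and may well be finite.

\begin{proof}
Put $B=\Theta M$ and $Y_s=Y'\cup\sk_sY$, with $Y_{-1}=Y'$. By Theorem \ref{ttangent}, $R_M(Y,Y')$ is the limit of the tower $\Gamma(Y_s,Y';B)$. By cellularity and \eqref{etop}, its $s$-th layer is
$$\Gamma(Y_s,Y_{s-1};B)\simeq\prod_y\Sigma^{-s}B(y),$$
with $y$ ranging over the non-degenerate $s$-cubes not in $Y'$. This gives the spectral sequence and its $E_1$-term.

A map of pairs over $X$ acts on $E_1$ by pulling back cochains extended by zero. Indeed, if an $s$-cube is sent to a degenerate cube or into $Y'$, then its image lies in $Y_{s-1}$, so the corresponding map of layers is null. To compute the component of $d_1$ at a $k$-cube $y$, we may thus pull back along $y$ and assume that $Y=\sq^k$ and $Y'=\emptyset$.

The contribution of the face $\partial_{i,\ve}$ is then the connecting map of the triple $(\sq^k,\partial\sq^k,\sqcap^k_{i,\ve})$. By the calculation in Lemma \ref{lface}, the fiber sequence of this triple is the $(k-1)$-fold desuspension of
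$$\Sigma^{-1}B(y)\to\fib B(\partial_{i,\ve})\to B(y\partial_{i,\ve}).$$
So the connecting map is $\pm\Sigma^{1-k}B(\partial_{i,\ve})$. The sign comes from the ordering and orientation of the suspension coordinates, and does not depend on $B$. When $B$ is constant at $H\mathbb Z$, our tower is the one defining the cellular cochains of the topological cube. The sign is therefore the incidence number $(-1)^{i+\ve}$, up to a sign depending only on the bidegree, which we absorb into the identification of $E_1$.

If $B\simeq\Sigma^rHA$, the $s$-th layer has homotopy only in degree $r-s$. Each homotopy group of the tower is then eventually constant, and the spectral sequence has a single row. This gives the last statement.
\end{proof}

\begin{sub}\head{Simplicial categories}
Let $n=1$, and let $Q$ be a quasi-category, such as the coherent nerve of a fibrant simplicial category $\mathcal X$. By Theorem \ref{tmodel}(c), we may take the $k$-cubes of $X$ to be the maps $x:(\Delta^1)^k\to Q$. The marked cubes are the invertible edges and all cubes of dimension at least $2$. Write $d(x)$ for the diagonal $x(0,\dots,0)\to x(1,\dots,1)$. This defines a functor $d:\sq_{/X}\to\Tw(Q)$ to the twisted arrow category, which takes collapses to identities.

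By \cite[\S3.3]{HNP1}, there is an equivalence $\T_Q\simeq\Fun(\Tw(Q),\Sp)$ which is compatible with pullback and takes $L_Q$ to the constant diagram $\Sigma^{-1}\mathbb S$. So if $M$ corresponds to $F$, its value on a cube is
$$R_M(\sq^k)\simeq\Sigma\lim_{\Tw([1]^k)}F.$$
The poset $\Tw([1]^k)$ of intervals is $P^k$, naturally with respect to cubical operators. By Lemma \ref{lface} and Proposition \ref{pdual}, it follows that $\Theta M\simeq\Sigma F\circ d$.
\end{sub}

\begin{cor}\label{cone}
For any quasi-category $Q$ and any functor $F:\Tw(Q)\to\Ab$, the group $H^j_Q(Q;F)$ is the $(j+1)$-st cohomology of the complex $\prod_xF(d(x))$, with $x$ ranging over the non-degenerate cubes of $Q$.\qed
\end{cor}

Here $\partial_{i,1}$ acts by precomposition with the $i$-th edge at the initial vertex of $x$, and $\partial_{i,0}$ by postcomposition with the $i$-th edge at the final vertex. The coefficients considered in \cite{BM} are $F(f:u\to v)=\pi_a(\mathrm{Map}_{\mathcal X}(u,v),f)$. For the pullback to a single cube, we obtain a complex indexed by the intervals of $[1]^k$, as in \cite[\S5]{BM}.

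\begin{remark}\label{rcounter}
Theorem A of \cite{BM} asserts that $Q$ is the colimit of the diagram formed by its non-degenerate cubes and the face maps between them. Theorem B there takes the limit of the complexes of the individual cubes over this diagram. Both fail for $Q=[1]$, which is fibrant and cofibrant as a simplicial category, and has monic composition maps.

To see this, consider the majority function $\mu:[1]^3\to[1]$. It depends on each variable, and does not factor through the maximum or minimum of two of them. So it is a non-degenerate cube.

The functors from $[1]^k$ to the monoid $\mathbb N$ which give each edge length $1$ are compatible with face maps. They therefore define a functor on the colimit in question. The path $000\to100\to110\to111$ in the cube $\mu$ then gives three composable non-invertible arrows in this colimit, which thus cannot be equivalent to $[1]$.

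Similarly, take constant coefficients $\mathbb Z$. These arise from a map to a one-object simplicial category with mapping space $K(\mathbb Z,a)$. The cochain with value $1$ on all edges of all cubes is a cocycle in the limit complex. It is not a coboundary, since the two ends of the edge $000\to100$ of $\mu$ are the same $0$-cube of $Q$. But $\Tw([1])$ is contractible, so the true cohomology vanishes in this degree.

In Corollary \ref{cone}, cochains vanish on the degenerate faces of a non-degenerate cube, which excludes this cocycle.
\end{remark}

\section{Cocycles for the $k$-invariants}\label{skinv}

In this section $n$ is finite and $a\ge2$. The Postnikov section $P_a\C$ is the homotopy $(n+a,n)$-category of $\C$, obtained by $a$-truncating its spaces of $n$-cells. For an $n$-cell $e$, let $\pi_a(e)$ be the $a$-th homotopy group, based at $e$, of the space of $n$-cells of $\C$ with the same source and target as $e$.

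\begin{thm}[{\cite[Theorem 1.2 and \S6]{HNP3}}]\label{thnp}
There is an object $H\pi_a$ of the tangent category of $P_{a-1}\C$, whose fiber at $e$ is the Eilenberg-Mac~Lane spectrum of $\pi_a(e)$, and a section $k_a$ of $\Omega^\infty\Sigma^{a+1}H\pi_a\to P_{a-1}\C$, such that $P_a\C\to P_{a-1}\C$ is the pullback of the zero section along $k_a$.
\end{thm}

We have pulled back the object of \cite{HNP3} from $P_1\C$ to $P_{a-1}\C$. Let $X$ now be a fibrant presentation of $P_{a-1}\C$, and put $k=n+a+1$. By Corollary \ref{cfiber}, $H\pi_a$ corresponds to a local system $\pi_a$ on $X$, with $\pi_a(x)\cong\pi_a(\langle x\rangle)$. All lifts below are taken in $\Cat_n$.

\begin{defn}
Let $x$ be a $k$-cube of $X$, and $g$ a lift of its boundary to $P_a\C$. Restrict $g$ along
$$\Su^n(\bS^a)\simeq\partial D_k\longrightarrow\partial\sq^k.$$
This gives a map from $\bS^a$ to the fiber over $\langle x\rangle$ of the map that $P_a\C\to P_{a-1}\C$ induces on spaces of $n$-cells. That fiber is a $K(\pi_a(\langle x\rangle),a)$. The homotopy class of this map is the \emph{facet class} $\beta(x,g)\in\pi_a(x)$.
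\end{defn}

\begin{thm}\label{tkinv}
Let $Y'\subseteq Y$ be marked cubical sets over $X$, and let $g$ be a lift of $Y'$ to $P_a\C$.
\begin{enumerate}
\item[(a)] The lift $g$ extends to a lift $\widetilde g$ of $Z=Y'\cup\sk_{k-1}Y$.
\item[(b)] For any such extension, $y\mapsto\beta(y,\widetilde g)$ is a cocycle in $C^k(Y,Y';\pi_a)$. Its class in $H_Q^{a+1}(Y,Y';\pi_a)$ is the obstruction class determined by $k_a$ and $g$. For $Y=X$ and $Y'=\emptyset$, it is $[k_a]$.
\item[(c)] The lift $g$ extends over $Y$ if and only if this cocycle is a coboundary. In that case, the $j$-th homotopy group of the space of extensions is isomorphic to $H^{n+a-j}(C^*(Y,Y';\pi_a))$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $N=\Sigma^{a+1}H\pi_a$. By Theorem \ref{thnp}, a lift of an object $V$ over $X$ is a nullhomotopy of the restriction of $k_a$ in $\Omega^\infty R_N(V)$. Given $V'\to V$, a lift $h$ of $V'$ thus determines a point of $\Omega^\infty R_N(V,V')$, whose nullhomotopies are the extensions of $h$ over $V$. Its class
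$$o(V,h)\in\pi_0R_N(V,V')$$
is the obstruction class, and is natural in the pair. By Theorem \ref{tcochain}, for a pair of marked cubical sets we have
\begin{equation}\label{epi}
\pi_iR_N(V,V')\cong H^{k-i}\big(C^*(V,V';\pi_a)\big).
\end{equation}

Since $C^k(Z,Y';\pi_a)=0$, the class $o(Z,g)$ vanishes. This proves (a).

The complex $C^*(Y,Z;\pi_a)$ is zero in degrees less than $k$, and agrees with $C^*(Y,Y';\pi_a)$ in the remaining degrees. So $o(Y,\widetilde g)$ is a $k$-cocycle of the latter complex. By naturality, its cohomology class is $o(Y,g)$, and its value on a cube $y$ is the obstruction class of the pair $(\sq^k,\partial\sq^k)$ pulled back along $y$.

By Proposition \ref{pfold} and \eqref{eglobe}, this value is the obstruction class of the pair $(\Su^n(\ast),\Su^n(\bS^a))$ over $e=\langle y\rangle$. The space of lifts of $e$ relative to its boundary is the space of nullhomotopies of a point of $\Omega^\infty N_e\simeq K(\pi_a(e),a+1)$. This identifies its $a$-th homotopy group with $\pi_{a+1}N_e$. The lift of $\Su^n(\bS^a)$ is a family of such nullhomotopies indexed by $\bS^a$. The point of $\Omega^\infty\fib(N_e\to N_e^{\bS^a})$ which it determines is the map $\bS^{a+1}\to\Omega^\infty N_e$ adjoint to this family. Under \eqref{esphere}, with the corresponding orientation of $\bS^a$, its class is $\beta(y,\widetilde g)$. This proves (b).

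Finally, the space of extensions is non-empty exactly when $o(Y,g)=0$, and is then equivalent to $\Omega^{\infty+1}R_N(Y,Y')$. So (c) follows from (b) and \eqref{epi}.
\end{proof}

\begin{remark}
For $n=1$, the mapping space of $\partial\sq^k$ from the initial to the final vertex is the boundary of a permutohedron, a sphere of dimension $k-2=a$ (cf.\ \cite[\S6]{BM}). The principal cell runs between these two vertices, and attaching it makes this mapping space contractible. Its attaching map therefore has degree $\pm1$. So, up to orientation, $\beta(x,g)$ is the class of the permutohedral sphere used by Blanc and Meadows. Their Theorem C concerns the boundary of a single cube. Theorem \ref{tkinv} shows that these classes together determine the whole $k$-invariant, and that the same holds for every finite $n$.
\end{remark}

\end{document}
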